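\documentclass{jfm}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{result}{Result}

\title{Non-perturbative streaming of inertial particles in compressible random flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The drift of inertial particles swept through a compressible Gaussian flow is studied in a regime where Maxey's expansion fails. Martins Afonso, Mazzino \& Olla found that, at lowest order, weak recirculation slows the particles and strong recirculation speeds them up. We determine the long-time drift to all orders in $\theta=K^2/S$, for Kubo number $K$ and large Stokes number $S$. If the distribution of phase speeds in the flow is unimodal, the drift lies strictly between zero and its still-fluid value, for every $\theta$ and every sweep. This gives sharp recirculation thresholds. Beyond them, recirculation can amplify the drift by an arbitrarily large factor in two and three dimensions. At large $\theta$, however, the drift is reduced whatever the recirculation. The reduction factor, which we obtain explicitly, depends only on dimension and compressibility.
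\end{abstract}

\section{Introduction}

A floater pushed by the wind, or a heavy particle falling under gravity, does not sample the surrounding flow uniformly. Its mean velocity therefore differs from the value $\bm{\mathcal V}$ it would have in a fluid at rest. The usual model is
\begin{equation}\label{model}
\dot{\bm x}=\bm v,\qquad \dot{\bm v}=\gamma\,[\bm{\mathcal V}+\bm u(\bm x,t)-\bm v],
\end{equation}
with $\gamma$ a relaxation rate and $\bm u$ a random velocity field.

Maxey (1987) treated (\ref{model}) by expanding about straight trajectories. For surface flows, which are compressible, Martins Afonso, Mazzino \& Olla (2008, hereafter MMO) evaluated the leading term. They modelled recirculation by an oscillation in the time correlation of $\bm u$, and found that the correction is negative for slow oscillations and positive for fast ones. Outside the perturbative range their evidence is numerical.

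Other analytical work on the terminal velocity mostly concerns incompressible flows, with small inertia (Martins Afonso 2008), a small density contrast (Martins Afonso \& Gama 2018) or fast settling (Bec, Homann \& Ray 2014). For tracers in compressible flows, a law of large numbers is studied in the recent preprint arXiv:2612.37118.

At large inertia the particle velocity diffuses, with a velocity-dependent diffusivity. This description goes back to Sturrock (1966); mathematical derivations on finite time intervals include Kesten \& Papanicolaou (1980) and Goudon \& Poupaud (2004). With drag, it is the generalized Ornstein--Uhlenbeck process, solved in one dimension by Arvedson et al.\ (2006) and Mehlig et al.\ (2009), and for potential forces in two and three dimensions by Bezuglyy, Wilkinson \& Mehlig (2012). Those solutions contain no sweeping force, so their mean drift is zero.

We ask what becomes of the conclusion of MMO when the correction is as large as the bare velocity. We first prove that the velocity-diffusion equation gives the drift of (\ref{model}) at arbitrarily long times, for a class containing Gaussian flows with either of the correlation profiles used by MMO. We then show that the slowing-down persists to all orders, below a sharp threshold. The speeding-up can be arbitrarily strong, but it disappears at strong coupling. To our knowledge these statements about the drift are new.

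The paper is arranged as follows. Section \ref{sec:ge} sets up the model and derives an exact formula for the terminal velocity. Weak and strong recirculation are treated in \S\,\ref{sec:weak} and \S\,\ref{sec:strong}, and strong coupling in \S\,\ref{sec:univ}. Section \ref{sec:c} concludes. The appendices contain the strong-coupling calculation (\S\,\ref{sec:a1}) and the proof of the long-time limit (\S\,\ref{sec:a2}).

\section{General equations}\label{sec:ge}

Let $L$, $T$ and $\sigma_u$ be the length, time and velocity scales of $\bm u$, and define
\[
S=\frac1{\gamma T},\qquad K=\frac{\sigma_uT}{L},\qquad \Delta=\frac{\mathcal VT}{L},\qquad \theta=\frac{K^2}{S},\qquad \varepsilon=\frac KS .
\]
We measure lengths in units of $L$ and times in units of $T$. With $\bm U=\bm u/\sigma_u$, and the sweep along the unit vector $\bm e$ of the $x_d$ axis,
\begin{equation}\label{eom}
\dot{\bm x}=\bm v,\qquad \dot{\bm v}=S^{-1}(\Delta\bm e-\bm v)+\varepsilon\,\bm U(\bm x,t),\qquad \bm x(0)=\bm 0,\quad\bm v(0)=\Delta\bm e .
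\end{equation}
We take $d\ge2$ and $\Delta>0$. Positive constants $C$ and $c$ may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

\subsection{The flow}

The field $\bm U$ is Gaussian, of zero mean, homogeneous, stationary and isotropic, reflections included. Its correlation $R_{ij}(\bm x,t)=\langle U_i(\bm x,t)U_j(\bm 0,0)\rangle$ is smooth in $\bm x$. We assume that $R_{ij}$ and each of its space derivatives are Lipschitz in $t$ and bounded by $C\ue^{-\kappa|t|}$, uniformly in $\bm x$, for some $\kappa>0$.

An overbar denotes the average over directions. In terms of potential and solenoidal spectra,
\[
R_{ij}=\int_0^\infty\!\ud k\int_{-\infty}^\infty\!\ud\omega\;\overline{\Big[n_in_jE_{\rm p}(k,\omega)+\frac{\delta_{ij}-n_in_j}{d-1}E_{\rm s}(k,\omega)\Big]\ue^{\ui(k\bm n\cdot\bm x-\omega t)}} .
\]
We take $E_{\rm p,s}\ge0$ even and continuous in $\omega$, with $\sup_\omega E_{\rm p,s}$ integrable in $k$. The flow will enter through the distributions of phase speed $u=\omega/k$,
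\[
\rho_{\rm p,s}(u)=\pi\int_0^\infty E_{\rm p,s}(k,ku)\,\ud k .
\]
We assume that these are integrable, that $u\rho_{\rm p,s}(u)\to0$ at infinity, and that $\rho_{\rm p}(0)>0$. The compressibility degree is defined as $\cP=\int\rho_{\rm p}/\int(\rho_{\rm p}+\rho_{\rm s})\in(0,1]$.

The flows of MMO are the special case
\begin{equation}\label{mmo}
(E_{\rm p},E_{\rm s})\propto(\cP,1-\cP)\,k^{d+1}\ue^{-k^2/2}\,\hat h(\omega),
\end{equation}
where $\hat h$ is the Fourier transform of the time profile. Here $\cP$ coincides with their compressibility degree. They use the Gaussian profile $h=\ue^{-t^2/2}\cos\Omega t$ and the exponential profile $h=\ue^{-|t|}\cos\Omega t$. Both satisfy our assumptions.

Set $r=|\bm v|$ and introduce the velocity-space diffusivity
\[
D_{ij}(\bm v)=\int_0^\infty R_{ij}(\bm vt,t)\,\ud t=A(r)\frac{v_iv_j}{r^2}+B(r)\Big(\delta_{ij}-\frac{v_iv_j}{r^2}\Big).
\]
It is smooth, with bounded derivatives. A direction cosine $\mu$ has density proportional to $(1-\mu^2)^{(d-3)/2}$. For each of the two parts of the flow, define
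\[
\alpha(r)=\overline{\mu^2\rho(r\mu)},\qquad \beta(r)=\frac{\overline{(1-\mu^2)\rho(r\mu)}}{d-1}.
\]
The substitution $u=r\mu$ shows that $(r\beta)'=\alpha$. The spectral representation gives
\begin{equation}\label{AB}
A=\alpha_{\rm p}+\beta_{\rm s},\qquad B=\beta_{\rm p}+\frac{\alpha_{\rm s}+(d-2)\beta_{\rm s}}{d-1}.
\end{equation}
Hence $\partial_jD_{ij}=b(r)v_i/r$, with
\begin{equation}\label{b}
b=A'+(d-1)\frac{A-B}{r}=\alpha_{\rm p}'+(d-1)\beta_{\rm p}'=\frac{\ud}{\ud r}\overline{\rho_{\rm p}(r\mu)} .
\end{equation}
Since $\rho_{\rm p}(0)>0$, we have $A\ge c(1+r)^{-3}$ and $B\ge c(1+r)^{-1}$. As $r\to\infty$, dominated convergence gives $r\alpha\to0$ and $r\beta\to c_d\int\rho$, with $c_d>0$ depending only on $d$.

\subsection{The terminal velocity}

Consider the operator
\[
\cL_\Delta\phi=(\Delta\bm e-\bm v)\cdot\nabla\phi+\theta\,\partial_i(D_{ij}\partial_j\phi).
\]
Its coefficients are smooth, $D$ is positive definite, and $\cL_\Delta r^{2n}\le C-r^{2n}$ for every integer $n\ge1$. These conditions imply that exactly one probability measure annihilates $\cL_\Delta\phi$ for all smooth, compactly supported $\phi$ (Bogachev et al.\ 2015). It has a smooth positive density $P_\Delta$, with moments bounded locally uniformly in $\theta$ and $\Delta$. By uniqueness, it depends continuously on these parameters.

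We write $\langle\cdot\rangle_\Delta$ for averages with $P_\Delta$, and from now on $\mu=v_d/r$. The identity $\langle\cL_\Delta v_d\rangle_\Delta=0$ gives
\begin{equation}\label{W}
W\equiv\langle v_d\rangle_\Delta=\Delta+\theta\,\langle\mu\,b(r)\rangle_\Delta .
\end{equation}
Appendix \ref{sec:a2} proves that $W$ is the terminal velocity of the original problem.

\begin{result}\label{r1}
(a) At fixed $\theta$ and $\Delta$,
\[
\lim_{S\to\infty}\ \sup_{t\ge S^2}\big|\langle\bm x(t)\rangle/t-W\bm e\big|=0 .
\]
(b) At fixed $S$ and $\Delta$, as $K\to0$,
\[
\limsup_{t\to\infty}\Big|\frac{\langle x_d(t)\rangle}{t}-\Delta-K^2\!\int_0^\infty(1-\ue^{-\tau/S})\,\partial_jR_{dj}(\Delta\tau\bm e,\tau)\,\ud\tau\Big|=o(K^2).
\]
\end{result}

Part (b) justifies the formula of MMO. To connect it with part (a), note that $\langle|\bm v-\Delta\bm e|^2\rangle_\Delta=O(\theta)$ for small $\theta$, so that
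\begin{equation}\label{small}
W=\Delta+\theta\,b(\Delta)+o(\theta).
\end{equation}
This is their formula at large $S$, and (\ref{W}) is its resummation. In the regime of part (a), $\mathcal V/\sigma_u\to0$ and $K^2/S$ is not small, so their conditions for the expansion do not hold. Every strict inequality for $W$ obtained below applies to (\ref{eom}) once $S$ is large enough.

\subsection{Reduction to a radial equation}

Without sweep, $P_0\propto\exp[-\int_0^r r'\,\ud r'/\theta A(r')]$. With sweep there is no detailed balance in general, and $P_\Delta$ is not explicit. We get round this with an adjoint function, a device familiar from current-drive theory in plasmas (Antonsen \& Chu 1982).

Let $\chi(\bm v)$ be the integral over all times of the mean of $v_d$, for the diffusion with generator $\cL_0$ started at $\bm v$. The Lyapunov function $1+r^2$ makes this diffusion exponentially ergodic (Meyn \& Tweedie 1993). So the integral converges, $|\chi|\le C(1+r^2)$, and $\chi$ is a smooth solution of $\cL_0\chi=-v_d$.

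By isotropy, $\chi=\mu f(r)$. By reflection symmetry, paths contribute nothing on average after first reaching the plane $v_d=0$, so $f>0$ for $r>0$. The equation for $f$ is
\begin{equation}\label{ode}
\cL^{\rm r}f\equiv\theta\Big[\frac{(r^{d-1}Af')'}{r^{d-1}}-\frac{(d-1)B}{r^2}f\Big]-rf'=-r .
\end{equation}
Put $p=f'$, $q=f/r$ and $y=r^{d-1}P_0Ap$. Then
\begin{equation}\label{flux}
y'=r^{d-1}P_0\Big[\frac{(d-1)B}{r^2}f-\frac r\theta\Big],\qquad y(0)=y(\infty)=0 .
\end{equation}
To see the last condition, note that $A$ is bounded, so $P_0(r')/P_0(r)\le\ue^{-c(r'^2-r^2)}$ for $r'>r$. Thus $y$ has a limit, and a non-zero limit would contradict the bound on $f$. Integrating (\ref{flux}) from infinity now shows that $p$ grows at most polynomially.

A cutoff argument therefore gives $\langle\cL_\Delta\chi\rangle_\Delta=0$. Since $\cL_\Delta\chi=-v_d+\Delta\,\partial_d\chi$, we obtain the exact formula
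\begin{equation}\label{key}
\frac W\Delta=\big\langle\mu^2p(r)+(1-\mu^2)q(r)\big\rangle_\Delta .
\end{equation}
The functions $p$ and $q$ do not depend on $\Delta$, so pointwise bounds on them control the drift at every sweep. Letting $\Delta\to0$ and integrating by parts gives the mobility,
\begin{equation}\label{mob}
\cM\equiv\lim_{\Delta\to0}\frac W\Delta=\frac1d\Big\langle\frac{rf}{\theta A}\Big\rangle_0>0 .
\end{equation}

\section{Weakly recirculating flows}\label{sec:weak}

We call the flow \emph{unimodal} if $\rho_{\rm p}$ and $\rho_{\rm s}$ are non-increasing on $u\ge0$. This holds, for example, if at each wavenumber the spectra are non-increasing in $|\omega|$.

\begin{result}\label{r2}
In a unimodal flow, $0<W<\Delta$ for every $d\ge2$, $\theta>0$ and $\Delta>0$.
\end{result}

We shall show that $0\le p\le1$. In a unimodal flow $\alpha_{\rm p,s}$, $\beta_{\rm p,s}$ and $B$ are all non-increasing, and $\beta-\alpha=-r\beta'\ge0$ for both parts.

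\emph{Lower bound.} By (\ref{flux}), $y'$ has the sign of $f-\eta$, where $\eta=r^3/[(d-1)\theta B]$ is increasing. Suppose that $y<0$ on some maximal interval. Then $y$ tends to zero at both ends, so $y'$ must pass from negative to positive values. But $f$ decreases on that interval, and hence so does $f-\eta$. This contradiction gives $p\ge0$. Since $q>0$, (\ref{key}) yields $W>0$.

\emph{Upper bound.} Define $H=B-\beta_{\rm p}+\alpha_{\rm p}$. From (\ref{AB}),
\[
0<H\le B,\qquad A-H=\frac{\beta_{\rm s}-\alpha_{\rm s}}{d-1}\ge0,\qquad (rH)'=B+rB'+r\alpha_{\rm p}' .
\]
Using (\ref{b}), equation (\ref{ode}) becomes
\begin{equation}\label{pode}
Ap'=-\alpha_{\rm p}'\,p+\frac{d-1}{r}(Bq-Hp)+\frac r\theta(p-1).
\end{equation}
Let $\hat p=\min(p,1)$ and $\mathcal N=Bq-H\hat p$. The function $r\mathcal N$ is locally Lipschitz for $r>0$ and vanishes at the origin. Almost everywhere,
\begin{equation}\label{N}
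(r\mathcal N)'=rB'(q-\hat p)+B(p-\hat p)+r(-\alpha_{\rm p}'\hat p-H\hat p').
\end{equation}

Consider the set where $\mathcal N<0$. There $q<\hat p$, so the first two terms of (\ref{N}) are non-negative. Where $p\ge1$, we have $\hat p'=0$ almost everywhere, and the third term is non-negative too. Where $p<1$, (\ref{pode}) gives $A\hat p'\le-\alpha_{\rm p}'\hat p$, and the same conclusion follows from $H\le A$. So $r\mathcal N$ cannot decrease while it is negative, which proves $\mathcal N\ge0$ everywhere.

Wherever $p>1$, it follows that $Bq-Hp=\mathcal N-H(p-1)\ge-A(p-1)$. Equation (\ref{pode}) then gives
\[
\big[r^{d-1}P_0\,(p-1)\big]'\ge0 .
\]
If $p$ exceeded $1$ at one point, the bracket would remain above a positive constant from there on. This is impossible, because $p$ grows at most polynomially. Hence $p\le1$, and by integration $q\le1$.

Now (\ref{key}) gives $W\le\Delta$. Equality would require $q\equiv1$, which by (\ref{ode}) means $b\equiv0$. But $\overline{\rho_{\rm p}(r\mu)}$ is positive at $r=0$ and vanishes at infinity. This completes the proof.

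Let us apply the result to the flows (\ref{mmo}).
\begin{itemize}
\item For the Gaussian profile, $\hat h\propto\ue^{-\omega^2/2}\cosh\Omega\omega$. This is unimodal exactly when $\Omega\le1$.
\item For the exponential profile, put $X=1+\Omega^2+\omega^2$. Then $1/\hat h\propto X-4\Omega^2+4\Omega^2(1+\Omega^2)/X$, and $\hat h$ is unimodal exactly when $\Omega\le1/\sqrt3$.
\item Above these values $\hat h''(0)>0$, so $b(r)>0$ for small $r>0$. By (\ref{small}), $W>\Delta$ for such a sweep and small enough $\theta$.
\end{itemize}
Thus \emph{streaming is reduced for all $\theta$ and $\Delta$ if and only if $\Omega\le1$ (Gaussian profile) or $\Omega\le1/\sqrt3$ (exponential profile)}. These thresholds are independent of $d$ and $\cP$.

\section{Strongly recirculating flows}\label{sec:strong}

A perturbative calculation can only predict a small increase of the drift. The actual increase has no upper bound, and one negative lobe in the time correlation is enough. Take (\ref{mmo}) with $\cP=1$ and
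\begin{equation}\label{lobe}
h(t)=(1-at^2)\,\ue^{-t^2/2},\qquad \hat h\propto(1-a+a\omega^2)\,\ue^{-\omega^2/2},\qquad 0\le a<1 .
\end{equation}

\begin{result}\label{r3}
For $d=2$ and $d=3$, there is a fixed $\theta$ at which $\cM\to\infty$ as $a\to1$.
\end{result}

The coefficients $A$ and $B$ are affine in $a$. At $a=1$ we have $\rho_{\rm p}\propto u^2(1+u^2)^{-(d+4)/2}$. Near the origin, therefore, $A=A_2r^2+O(r^4)$, $rA'/A\to2$ and $B/A\to1/3$. Choose $\theta$ so that $1/(\theta A_2)=d-1/6$.

For any $a$,
\[
\cL^{\rm r}r^{3/4}=\theta Ar^{-5/4}\Big\{\frac34\Big[d-\frac54+\frac{rA'}{A}-\frac{r^2}{\theta A}\Big]-(d-1)\frac BA\Big\}.
\]
At $a=1$ the expression in braces tends to $11/16-(d-1)/3>0$ as $r\to0$. It is thus positive on some interval $(0,r_1]$. For any $r_0\in(0,r_1)$, it remains positive on $[r_0,r_1]$ when $a$ is close enough to $1$. On that interval $\cL^{\rm r}(r^{3/4}-r_0^{3/4})>0$, whereas $\cL^{\rm r}f<0$.

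Comparison with the solution of (\ref{ode}) that vanishes at $r_1/2$ and $2r_1$ shows that $f(r_1)\ge c$, uniformly in $a$. The maximum principle then gives $f\ge c(r^{3/4}-r_0^{3/4})$ on $[r_0,r_1]$, with $c$ independent of $r_0$. Letting $r_0\to0$,
\[
\liminf_{a\to1}f(r)\ge c\,r^{3/4},\qquad 0<r\le r_1 .
\]

The inequality $A\ge aA|_{a=1}$ bounds $P_0(r)/P_0(r_1)$ by $Cr^{-(d-1/6)/a}$ for $r<r_1$. For $r>r_1$ there is a uniform Gaussian bound. By dominated convergence, the normalized density $P_0$ has a limit as $a\to1$, and this limit is $\asymp r^{1/6-d}$ near the origin. Fatou's lemma applied to (\ref{mob}) gives
\[
\liminf_{a\to1}\cM\ge c\int_0^{r_1}r^{d-1}\,r^{1/6-d}\,r^{3/4}\,r^{-1}\,\ud r=c\int_0^{r_1}r^{-13/12}\,\ud r=\infty ,
\]
as claimed.

Physically, recirculation cancels the random forcing on slow particles, which accumulate near $\bm v=\bm0$. A weak wind then selects the direction in which they are accelerated out of this state.

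\section{Strongly coupled particles}\label{sec:univ}

At large $\theta$ the particles outrun the phase speeds of the flow, and the time profile ceases to matter. For $\cP<1$, (\ref{AB}) gives
\[
\lim_{r\to\infty}\frac{(d-1)B}{A}=\nu\equiv\frac{d-2+\cP}{1-\cP}.
\]
Let $s>1$ be the positive root of $s(s+d-3)=\nu$, and let $(x)_n=x(x+1)\cdots(x+n-1)$. Appendix \ref{sec:a1} establishes the following, with no assumption of unimodality.

\begin{result}\label{r4}
(a) If $\cP<1$, $\theta\to\infty$ and $\Delta=o(\theta^{1/3})$, then $W/\Delta$ tends to
\begin{equation}\label{univ}
\cM_\infty=\frac{\Gamma\big(\frac{s+d+1}3\big)\Gamma\big(\frac{s+d+2}3\big)}{\Gamma\big(\frac{d+3}3\big)\Gamma\big(\frac{2s+d}3\big)}\sum_{n=0}^\infty\frac{\big(\frac{s-1}3\big)_n\big(\frac{s-2}3\big)_n}{n!\,\big(\frac{2s+d}3\big)_n\,(s+3n)},
\end{equation}
and $0<\cM_\infty<1$.

(b) If $\cP=1$ and $A\asymp(1+r)^{-z}$ with $z>1$, then $W/\Delta\to0$ as $\theta\to\infty$ at fixed $\Delta$.
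\end{result}

Several consequences are worth noting.
\begin{itemize}
\item Part (b) covers both profiles of MMO. The Gaussian one has $\rho_{\rm p}\asymp(1+|u|)^{-d-2}$ and $z=3$. The exponential one has $\rho_{\rm p}\asymp(1+|u|)^{-2}$ and $z=2$. These potential flows suppress streaming completely at strong coupling.
\item The series terminates in two cases. For $\cP\to0$ we have $s\to1$ and $\cM_\infty\to1$. For $\cP=d/(2d-1)$ we have $s=2$ and $\cM_\infty=1/2$ exactly.
\item Free-surface turbulence has $d=2$ and $\cP\approx1/2$ (Cressman et al.\ 2004). For these values $s=(1+\sqrt5)/2$, and the first terms of (\ref{univ}) give $\cM_\infty\approx0.63$.
\item Above the thresholds of \S\,\ref{sec:weak}, a weak sweep is enhanced at small $\theta$ but reduced at large $\theta$. The sign found by MMO is therefore reversed at finite coupling.
\item By Results \ref{r3} and \ref{r4}(b) and continuity in $\theta$, the ratio $W/\Delta$ takes every positive value within the family (\ref{lobe}), for $d=2$ and $3$.
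\end{itemize}

\section{Conclusions and perspectives}\label{sec:c}

We have determined the long-time drift of particles of large inertia in compressible Gaussian flows, to all orders in $K^2/S$. The slowing-down found by MMO holds at every coupling and sweep when the phase-speed distributions are unimodal, and for their flows this condition is also necessary. The speeding-up is not bounded by any factor. For a given flow and sweep, however, it gives way at strong coupling to the universal reduction (\ref{univ}), or to complete suppression in the potential case.

The non-perturbative results take $S\to\infty$ first, so they require $K\sim S^{1/2}\gg1$. They describe long-lived, externally maintained flow patterns, rather than freely evolving turbulence with $K=O(1)$. Whether Result \ref{r2} holds when $S$ and $K$ are both of order one remains open, as does the crossover at $\Delta\sim\theta^{1/3}$.

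\appendix

\section{Exact results at strong coupling}\label{sec:a1}

In both parts of Result \ref{r4}, $B\asymp(1+r)^{-1}$ and $A\asymp(1+r)^{-z}$, with $z=1$ when $\cP<1$. Let $\lambda=\lim rA$ if $\cP<1$, and $\lambda=1$ otherwise. Set
\[
r_*=(\lambda\theta)^{1/(2+z)},\qquad \xi=r/r_* ,
\]
so that $\Delta/r_*\to0$. For large $\theta$,
\[
c\,\xi^{2+z}\le\log\frac{P_0(0)}{P_0(r)}\le C(1+\xi)^{2+z},\qquad \frac1{\theta A}\le\frac{C(1+\xi)^z}{r_*^2}.
\]

\emph{Uniform bounds.} The stationary equation can be written as
\begin{equation}\label{fp}
\theta\,\nabla\cdot[P_0D\nabla(P_\Delta/P_0)]=\Delta\,\partial_dP_\Delta .
\end{equation}
Integrating over a ball shows that $J=\overline{P_\Delta}/P_0$ obeys $|(\log J)'|\le\Delta/\theta A$. So $\log J$ varies by at most $C(\Delta/r_*)(1+\xi)^{1+z}$ between $0$ and $r$. Both densities are normalized. Hence $J\to1$ locally uniformly in $\xi$, and $\langle J^2(1+\xi)^n\rangle_0$ stays bounded for every $n$.

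Multiplying (\ref{flux}) by $f$ and integrating gives
\[
\theta\langle Ap^2+(d-1)Bq^2\rangle_0=\langle r^2q\rangle_0 .
\]
By the Cauchy--Schwarz inequality, this quantity is at most $\langle r^4/\theta B\rangle_0\le Cr_*^5/\theta$. Since $A\le CB$, a second application gives, for any set $\Sigma$ of values of $\xi$,
\begin{equation}\label{ui}
\langle(|p|+q)\bm 1_\Sigma\rangle_\Delta\le C\,(r_*^3/\theta)^{1/2}\,\langle J^2(1+\xi)^z\bm 1_\Sigma\rangle_0^{1/2}.
\end{equation}
For $z>1$ the right-hand side tends to zero, and (\ref{key}) proves part (b). For $z=1$, (\ref{ui}) shows that very small and very large $\xi$ contribute uniformly little to (\ref{key}). It remains to find the limit on compact subsets of $\xi>0$.

\emph{The limit equation.} The law of $\xi$ tends to the density proportional to $\xi^{d-1}\ue^{-\xi^3/3}$, whose averages we denote by $\langle\cdot\rangle_*$. The energy bound above controls $f/r_*$ locally. The first-order system for $(f,y)$ has coefficients that converge locally uniformly after rescaling. Along subsequences, therefore, $f/r_*$ converges in $C^1_{\rm loc}$ to a solution $g(\xi)$ of
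\begin{equation}\label{lim}
\cL_*g\equiv\xi^{1-d}(\xi^{d-2}g')'-\nu\xi^{-3}g-\xi g'=-\xi ,
\end{equation}
with finite energy $\langle g'^2/\xi+\nu g^2/\xi^3\rangle_*$.

For any $\nu>0$, every non-zero solution of $\cL_*g=0$ is unbounded and has infinite energy. Indeed, the exponents at the origin are $s>0$ and $3-d-s<0$. A solution containing the second one is unbounded there, with divergent energy. For the solution behaving as $\xi^s$, the flux $\xi^{d-2}\ue^{-\xi^3/3}g'$ is positive and increasing, which causes both divergences at infinity. In particular, $g$ is unique.

\emph{The angular distribution.} Let $Y=\mu^2-1/d$ and $\Pi=\overline{YP_\Delta}/P_0$, so that $|\Pi|\le J$. Projecting (\ref{fp}) on $Y$,
\[
\big[r^{d-1}(\theta AP_0\Pi'-\Delta\,\overline{\mu YP_\Delta})\big]'=r^{d-1}\big[2d\,\theta BP_0\Pi/r^2-\Delta\,\overline{P_\Delta\partial_dY}\big].
\]
After rescaling, the terms containing $\Delta$ are locally $O(\Delta/r_*)$. The bracket on the left has a locally bounded derivative. It is itself locally bounded, by the mean value theorem applied to $\Pi$. Every subsequential limit of $\Pi$ is thus a bounded solution of $\cL_*\Pi=0$, with $\nu$ replaced by $2d\nu/(d-1)$. So $\Pi\to0$, and $\mu^2$ may be replaced by $1/d$ in (\ref{key}):
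\begin{equation}\label{Minf}
\frac W\Delta\to\cM_\infty=\frac1d\Big\langle g'+\frac{d-1}{\xi}g\Big\rangle_*=\frac1d\langle\xi^2g\rangle_* .
\end{equation}

The function $g$ depends only on $d$ and $\cP$, so we may compute it from a unimodal flow. Section \ref{sec:weak} then gives $0\le g'\le1$. Neither $0$ nor $\xi$ solves (\ref{lim}), because $\nu>d-2$. Therefore $0<\cM_\infty<1$.

\emph{Evaluation.} We expand in Laguerre polynomials, as Arvedson et al.\ (2006) did in one dimension. With $\sigma=(2s+d)/3$, the functions $\phi_n=\xi^sL_n^{(\sigma-1)}(\xi^3/3)$ form an orthogonal basis for $\langle\cdot\rangle_*$. They have finite energy and satisfy $\cL_*\phi_n=-(s+3n)\phi_n$. The series
\[
g=\sum_{n\ge0}\frac{\langle\xi\phi_n\rangle_*}{(s+3n)\langle\phi_n^2\rangle_*}\,\phi_n
\]
converges in energy and solves (\ref{lim}), so it is the solution we need. The standard Laguerre integrals are
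\[
\langle\xi^j\phi_n\rangle_*=3^{(j+s)/3}\,\frac{\Gamma\big(\frac{j+s+d}3\big)\big(\frac{s-j}3\big)_n}{n!\,\Gamma(d/3)},\qquad
\langle\phi_n^2\rangle_*=3^{2s/3}\,\frac{\Gamma(n+\sigma)}{n!\,\Gamma(d/3)} .
\]
Inserting them in (\ref{Minf}), with $j=1$ and $j=2$, gives (\ref{univ}).

\section{Technical details for the long-time limit}\label{sec:a2}

Here we prove Result \ref{r1}. Write
\[
Q=|\bm U|+\|\nabla\bm U\|,\qquad \bm w=\bm v-\Delta\bm e,\qquad \Lambda=2+4K .
\]
On bounded time intervals $\bm U$ grows sublinearly in $\bm x$, almost surely, so (\ref{eom}) has a global solution. With $Q$ evaluated along the trajectory,
\begin{equation}\label{w}
|\bm w(t)|\le\varepsilon\int_0^t\ue^{-(t-t')/S}Q\,\ud t' .
\end{equation}

We use Gaussian concentration in the following form (Ledoux 2001). Let $X$ be a finite supremum of affine functionals of $\bm U$, each of variance at most $\varsigma^2$. Then $\langle\ue^{\vartheta(X-\langle X\rangle)}\rangle\le\ue^{\vartheta^2\varsigma^2/2}$ for all real $\vartheta$. By the time decay of $R$, the relevant variance is at most $Cn$ when $Q$ is sampled or integrated over $n$ distinct unit time intervals, at any positions.

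\subsection{The flow seen by the particle}

For integers $m,N\ge1$, let $I_k$ be the integral of $Q$ along the trajectory over the window $[km,(k+1)m]$. We claim that
\begin{equation}\label{expm}
\frac1N\sum_{k=0}^{N-1}\langle\ue^{I_k}\rangle\le\Lambda^{Cm},
\end{equation}
where $C$ depends only on the flow and on $\Delta$. The trajectory depends on $\bm U$, so we take a union bound over paths, as is done for greedy lattice animals (Cox et al.\ 1993).

\emph{Step 1: one window.} Define
\[
Z_k(\bm z)=\sup_{\bm y(\cdot)}\Big\{\int Q(\bm y(t),t)\,\ud t-\frac1\Lambda\Big(|\bm y(km)-\bm z|+\int|\dot{\bm y}|\,\ud t\Big)\Big\},
\]
where the integrals and the $C^1$ paths $\bm y$ are taken over window $k$. Its law does not depend on $k$ or $\bm z$.

Let $Q_i(\bm z)$ be the supremum of $Q$ over $(\bm z+[0,1]^d)\times[i,i+1]$, which has finite mean. Given a path, record the unit cell $\bm z_i\in\mathbb Z^d$ in which $Q$ is largest during $[i,i+1]$. With $\bm z_{-1}=\bm0$, this gives
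\[
\ue^{Z_0(\bm0)}\le\ue^{Cm}\sum_{\bm z_0,\dots,\bm z_{m-1}}\exp\sum_{i=0}^{m-1}\big[Q_i(\bm z_i)-|\bm z_i-\bm z_{i-1}|/\Lambda\big].
\]
By concentration, the mean of the right-hand side is at most $(C\Lambda^d)^m$. Hence $\langle Z\rangle\le Cm\log\Lambda$.

\emph{Step 2: the actual trajectory.} From now on, let $\bm z_k$ be the point of $m\mathbb Z^d$ nearest to $\bm x(km)$. Taking $\bm y=\bm x$ and using (\ref{w}),
\begin{equation}\label{rec}
I_k\le Z_k(\bm z_k)+Cm+\sum_{j=0}^ka_jI_{k-j}.
\end{equation}
Here $a_0=K/\Lambda$ and $a_j=a_0(1-\ue^{-m/S})\ue^{-(j-1)m/S}$ for $j\ge1$, so that $\sum a_j\le1/2$.

The case $k=0$, with $m$ arbitrary, shows that $\int_0^tQ\,\ud t'$ has all exponential moments, and that
\begin{equation}\label{mean}
\Big\langle\int_0^tQ\,\ud t'\Big\rangle\le Ct\log\Lambda\qquad(t\ge1).
\end{equation}
Next set $Y_k(\bm z)=(Z_k(\bm z)-\langle Z\rangle)/\sqrt m$. Exponentiating (\ref{rec}), using convexity and summing over $k$, we get
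\begin{equation}\label{conv}
\frac1N\sum_k\ue^{I_k}\le1+\frac{\Lambda^{Cm}}N\sum_k\ue^{2\sqrt m\,Y_k(\bm z_k)} .
\end{equation}

\emph{Step 3: counting.} Fix integers $n\le N$ and $\ell\ge1$. Select $n$ windows, and for each of them a point of $m\mathbb Z^d$. Require that the polygon joining the origin to these points, in time order, has length at most $\ell mN$. There are at most $(C\ell N/n)^{(d+1)n}$ such selections.

For each selection, concentration shows that the arithmetic mean of the $n$ variables $Y$ exceeds $x>0$ with probability at most $\ue^{-cnx^2}$. Take a union bound over $n$, $\ell$ and all selections. This yields a random variable $\zeta\ge0$, with $\mathrm{Prob}(\zeta>x)\le\ue^{-x}$, such that all these means are at most
\[
C\,[\log(\ue\ell N/n)+\zeta]^{1/2}.
\]

Now let $\ell$ be the smallest integer admissible for the whole sequence $\bm z_0,\dots,\bm z_{N-1}$. By (\ref{w}) and (\ref{mean}), $\langle\ell\rangle\le C\Lambda^2$. The $n$th largest of the $Y_k(\bm z_k)$, denoted by $Y_{(n)}$, is at most the mean of the $n$ largest. Therefore
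\[
2\sqrt m\,Y_{(n)}\le Cm+\tfrac14[\log(\ue\ell N/n)+\zeta].
\]
Summing over $n$ bounds the right-hand side of (\ref{conv}) by $\Lambda^{Cm}\ell^{1/4}\ue^{\zeta/4}$. The Cauchy--Schwarz inequality now gives (\ref{expm}).

With $m=1$, (\ref{expm}) implies $\langle I_k\rangle\le\log(N\Lambda^C)$ for $k<N$. By (\ref{w}),
\begin{equation}\label{bdry}
\langle|\bm w(t)|\rangle\le C\varepsilon(1+S)\log(\Lambda t)\qquad(t\ge1).
\end{equation}

\subsection{Gaussian integration by parts}

Let $G(t,t')$ be the response matrix, defined by
\[
\ddot G+\dot G/S=\varepsilon\,\nabla\bm U(\bm x(t),t)\,G,\qquad G(t',t')=0,\quad\dot G(t',t')=\mathsf I .
\]
Let $\phi(\bm v)$ be smooth, with bounded first and second derivatives. The Furutsu--Novikov formula (Novikov 1965) reads
\begin{equation}\label{fn}
\langle\bm U(\bm x(t),t)\cdot\nabla\phi\rangle=\varepsilon\int_0^t\big\langle\partial_jR_{ik}\,G_{jk}\,\partial_i\phi+R_{ik}\,\dot G_{jk}\,\partial_i\partial_j\phi\big\rangle\,\ud\tau .
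\end{equation}
Here $t'=t-\tau$, $R$ is evaluated at $(\bm x(t)-\bm x(t'),\tau)$, and $\phi$ at $\bm v(t)$. The formula follows by expanding $\bm U$ in independent Gaussian variables and integrating by parts in each. These operations are legitimate because $\bm x$, $G$ and $\dot G$ have all moments, by Step 2 and the bound that follows.

Put $\mathcal I=\int_{t'}^tQ\,\ud t''$ and $\mathcal E=\ue^{\sqrt\varepsilon(\tau+\mathcal I)}$. Gronwall's inequality for $\sqrt\varepsilon\|G\|+\|\dot G\|$ gives $\|\dot G\|\le\mathcal E$, and hence $\|G\|\le\tau\mathcal E$. With $G_0=S(1-\ue^{-\tau/S})\mathsf I$, Duhamel's formula then gives
\begin{equation}\label{G}
\|G-G_0\|+\|\dot G-\dot G_0\|\le\varepsilon(1+\tau)^2\,\mathcal I\mathcal E\le\sqrt\varepsilon\,(1+\tau)^2\mathcal E^2 .
\end{equation}

Let $\tav{\cdot}$ denote the average over the flow and over $t\in[0,t_1]$, with $t_1\ge1$. Quantities depending on $\tau$ are set to zero for $t<\tau$. The interval $[t-\tau,t]$ lies within two consecutive windows of length $m=\lceil\tau\rceil$. So (\ref{expm}) gives $\tav{\ue^{\mathcal I/2}}\le\Lambda^{C(1+\tau)}$.

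In both limits of Result \ref{r1}, $\sqrt\varepsilon\log\Lambda\to0$. Jensen's inequality therefore yields
\[
\tav{\mathcal E^2}\le C\ue^{\kappa\tau/2}.
\]
This growth is slower than the decay of $R$. We may thus replace $G$ by $G_0$ in the time average of (\ref{fn}). The error in the $\tau$ integral is $O(\sqrt\varepsilon)$, uniformly in $t_1$.

\emph{Proof of part (b).} By (\ref{w}) and (\ref{mean}), $\tav{|\bm w|}\le CK$. So $\bm x(t)-\bm x(t')$ may be replaced by $\Delta\tau\bm e$, with a further error $O(K)$. Equation (\ref{eom}) gives
\[
\tav{w_d}=K\tav{U_d}-S\langle w_d(t_1)\rangle/t_1 .
\]
The last term vanishes as $t_1\to\infty$, by (\ref{bdry}). Taking $\phi=v_d$ in (\ref{fn}) and using $K\varepsilon S=K^2$ proves the claim.

\emph{Proof of part (a).} We have $\tav{|\dot{\bm v}|}\le2\varepsilon\tav{Q}\le C\varepsilon\log\Lambda$, together with
\[
|\bm x(t)-\bm x(t')-\tau\bm v(t)|\le\tau\int_{t'}^t|\dot{\bm v}|\,\ud t'',\qquad
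\|G_0-\tau\mathsf I\|+\|\dot G_0-\mathsf I\|\le\frac{(1+\tau)^2}{S}.
\]
We may therefore replace $G_0$ by $\tau\mathsf I$, $\dot G_0$ by $\mathsf I$, and the displacement by $\tau\bm v(t)$. Extending the $\tau$ integral to infinity costs $O(1/t_1)$. The integral then equals $\partial_i(D_{ij}\partial_j\phi)$.

Insert this into the time average of
\[
S\frac{\ud}{\ud t}\langle\phi\rangle=\langle(\Delta\bm e-\bm v)\cdot\nabla\phi\rangle+S\varepsilon\langle\bm U\cdot\nabla\phi\rangle ,
\]
and recall that $S\varepsilon^2=\theta$. By (\ref{bdry}), the left-hand side averages to $o(1)$ uniformly in $t_1\ge S^2$. Hence
\begin{equation}\label{weak}
\sup_{t_1\ge S^2}\big|\tav{\cL_\Delta\phi}\big|\to0\qquad(S\to\infty).
\end{equation}

For $\phi=(1+r^2)^{1/2}$ we have $\cL_\Delta\phi\le C-r$, so the time-averaged laws of $\bm v$ are tight. By (\ref{weak}), every limit point is a stationary measure of $\cL_\Delta$, and so equals $P_\Delta$. Finally, $\phi=v_i$ gives
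\[
\langle x_i(t_1)\rangle/t_1=\tav{v_i}=\Delta\delta_{id}+\theta\tav{\partial_jD_{ij}}+o(1).
\]
Since $\partial_jD_{ij}$ is bounded and continuous, the right-hand side converges to $W\delta_{id}$ by (\ref{W}).

\end{document}
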